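\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\cf}[1]{\mathbf{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Elimination of Imaginaries for Generic Vector Space Endomorphisms and Interpolative Fusions}
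\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T$ be a model-complete theory that defines an infinite vector space and satisfies the definability condition (H4). Chini showed that $T$, expanded by an endomorphism subject to a set of constraints $C$, has a model companion $T\theta^C$. He left elimination of imaginaries open, even for real closed fields with a generic multiplicative endomorphism. We prove that $T\theta^C$ eliminates imaginaries for every $C$ when $T$ is an o-minimal expansion of the theory of ordered groups with a positive constant. This follows from a theorem on interpolative fusions of theories $T_1,\dots,T_n$ over a strongly minimal reduct, which requires no stability-theoretic or topological tameness of the $T_i$. If the reduct is disintegrated, or if each $T_i$ satisfies a splitting condition, then the fusion weakly eliminates imaginaries in the sorts of the $T_i^{\eq}$. In particular, generic predicates, generic functions and Winkler's fusions never create new imaginaries.
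\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the imaginaries of structures obtained by superposing several structures generically. Our starting point is Chini's work on model companions of vector space endomorphisms \cite{Chi25,Chi25b,Chi26c}.

An \textit{imaginary} is a class of a $\varnothing$-definable equivalence relation. A theory \textit{eliminates imaginaries} if every imaginary is interdefinable with a real tuple, so that quotients of definable sets can be treated as definable sets. It \textit{weakly eliminates imaginaries} in a collection of sorts if every imaginary $e$ is definable over a tuple from these sorts that is algebraic over $e$. We say that an expansion of $T$ has \textit{no new imaginaries} if its completions weakly eliminate imaginaries in the sorts of $T^{\eq}$.

Let $T$ be a model-complete theory with an infinite $\varnothing$-definable $K$-vector space $V$. Chini expands $T$ by an endomorphism $\theta$ of $V$ and imposes a set $C$ of constraints on the kernels of polynomials in $\theta$. He proves that a model companion $T\theta^C$ exists if $T$ satisfies d'Elb\'ee's condition (H4), which says that having a linearly independent solution is a definable property of the parameters of a formula. The main example is $\RCF$, with $V$ the multiplicative group of positive elements. The introduction of \cite{Chi26c} names elimination of imaginaries as an open problem for this construction, and proposes $\RCF\theta^{C_0}$ as a test case. Here $C_0$ makes every non-zero polynomial in $\theta$ injective.

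\begin{theoremi}\label{thmA}
Let $T$ satisfy \textup{(H4)}, and let $C$ be any set of constraints.
\begin{enumerate}[(i)]
\item If $T$ is an o-minimal expansion of the theory of ordered groups with a $\varnothing$-definable positive element, then every completion of $T\theta^C$ eliminates imaginaries. This applies to $\RCF\theta^C$ (Corollary~\ref{cor_omin}).
\item More generally, if $T$ is split, then $T\theta^C$ has no new imaginaries (Theorem~\ref{thm_endo}).
\item There is a stable theory $T$ satisfying \textup{(H4)} such that $T\theta^C$ has new imaginaries for every non-trivial $C$ (Example~\ref{ex_affine}).
\end{enumerate}
\end{theoremi}

\noindent Being \textit{split} (Definition~\ref{def_split}) excludes phenomena such as an affine space over $V$ with no point algebraic over its parameters. It holds, for example, if all algebraically closed sets in $T^{\eq}$ are models.

The theory $T\theta^C$ is an \textit{interpolative fusion} in the sense of Kruckman, Tran and Walsberg \cite{KTW21}, that is, the model companion of a union of model-complete theories with a common reduct. Our main result concerns such fusions. The assumptions on the reduct are listed in Section~\ref{sec_setting}. They hold for infinite sets, vector spaces and algebraically closed fields.

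\begin{theoremi}[Theorems~\ref{thm_dis} and~\ref{thm_split}]\label{thmB}
Let $T_1,\dots,T_n$ satisfy \textup{(H4)} over a common strongly minimal reduct $T_0$ as in Section~\ref{sec_setting}. Suppose that
\begin{enumerate}[(i)]
\item $T_0$ is disintegrated, or
\item every $T_i$ is split.
\end{enumerate}
Then every completion of the fusion weakly eliminates imaginaries in the sorts of $T_1^{\eq},\dots,T_n^{\eq}$.
\end{theoremi}

\noindent Over a pure set, (H4) is elimination of $\exists^\infty$, the usual hypothesis for the existence of the classical generic expansions \cite{Win75,CP98}. Nothing further is needed in that case.

\begin{theoremi}[Corollary~\ref{cor_winkler}]\label{thmC}
If $T$ is any model-complete theory that eliminates $\exists^\infty$, then the generic expansion of $T$ by new relation and function symbols has no new imaginaries. Likewise, Winkler's fusion of finitely many such theories $T_i$ weakly eliminates imaginaries in the sorts of the $T_i^{\eq}$.
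\end{theoremi}

\noindent Whenever $T_0$ defines an infinite group, some fusion over $T_0$ has new imaginaries (Example~\ref{ex_group}). Groups play a similar role for beautiful pairs, by work of Pillay and Vassiliev \cite{PV04}. We do not classify the new imaginaries that arise without splitting.

The earlier results of this kind that we know of rely on specific tameness. An independence theorem is used for generic predicates by Chatzidakis and Pillay \cite[2.9]{CP98}, for the generic $L$-structure by Kruckman and Ramsey \cite{KR18}, and for algebraically closed fields with a generic subgroup by d'Elb\'ee \cite{dEl21a}. Fratarcangeli \cite{Fra05} treats generic predicates over o-minimal theories. Montenegro and Rideau-Kikuchi \cite{MR21} and Gonz\'alez Leandro \cite{Gon26} treat fields with several valuations. We follow the general plan, due to Hrushovski \cite{Hru02} and made explicit in \cite{MR21}, of finding sufficiently independent representatives of an imaginary and then amalgamating them.

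An arbitrary theory offers neither an independence theorem nor a supply of invariant types over the relevant base. We use a numerical invariant instead. That two tuples represent the same imaginary is witnessed by finitely many elements of the common sort, and we measure how much information such a witness must contain. Pairs for which this quantity is maximal behave well under composition. As a result, a certain graph that sees only the separate $T_i$-types has components of diameter at most two. By (H4) these components are coded in the $T_i^{\eq}$. This gives a density theorem (Theorem~\ref{thm_density}), which needs neither alternative of Theorem~\ref{thmB}.

\section{Preliminary Results}

\subsection{The setting}\label{sec_setting}

Let $T_0$ be a complete strongly minimal $L_0$-theory with the single sort $V$. We assume that:
\begin{enumerate}[(a)]
\item $T_0$ weakly eliminates imaginaries, so types over $\acl_0$-closed sets are stationary.
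\item If $\chi(x;c)$ has Morley rank $\rho$ and degree $1$, then the same holds for $\chi(x;c')$ for all $c'$ satisfying some formula in $\tp_0(c)$.
\item Either $\acl_0(\varnothing)$ is infinite, or $\acl_0=\dcl_0$.
\end{enumerate}
We call $T_0$ \textbf{disintegrated} if unions of $\acl_0$-closed sets are $\acl_0$-closed.

Let $T_1,\dots,T_n\supseteq T_0$ be complete many-sorted theories whose languages $L_i$ pairwise share only $V$ and $L_0$. We replace each $T_i$ by the Morleyization of $T_i^{\eq}$, keeping the new sorts and symbols private to $L_i$. The \textbf{fusion} is the model companion of $\bigcup_iT_i$, which we assume to exist. Fix a monster model $\MM$ of a completion $T^*$ of the fusion, with reducts $\MM_i\models T_i$. Sets and tuples are small, and juxtaposition denotes union or concatenation.

Write $V(X)$ for the part of $X$ in the sort $V$, and $\rk(w/X)$ for the $\acl_0$-dimension of $V(w)$ over $V(X)$. We write $X\perp_ZY$ if $V(X)$ and $V(Y)$ are $\acl_0$-independent over $V(Z)$. The algebraic closure of $X$ in $\MM$ is $\overline X$, and $X$ is \textbf{closed} if $X=\overline X$.

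We assume throughout that every $T_i$ satisfies the following condition from \cite{dEl21b}.

\begin{definition}
The theory $T_i$ satisfies \textbf{(H4)} if, for every $L_i$-formula $\varphi(x;y)$ with $x$ in $V$, the following set is $L_i$-definable: the set of $b$ such that $\varphi(x;b)$ has a realization $u$ in an elementary extension with $\rk(u/\MM)=|x|$.
\end{definition}

\noindent By projecting to subtuples, one may replace ``$=|x|$'' by ``$\geq k$'' for any $k$.

\subsection{Independence in the common reduct}

The next two lemmas are standard; compare \cite{KTW22} and \cite[XII.2.5]{She90}.

\begin{lemma}\label{lem_ext}
Let $\mathbb U$ be $\MM$ or some $\MM_i$, and let $Z$ be algebraically closed in $\mathbb U$ or in $\mathbb U^{\eq}$. For all $X,Y$ there is $X'$ with the same type as $X$ over $Z$ in $\mathbb U$ and with $X'\perp_ZY$.
\end{lemma}
\begin{proof}
We may assume $Z=\acl^{\eq}(Z)$ and, by compactness and stationarity, that $X$ is a finite tuple $u$ from $V$. Choose $\delta\in\tp(u/Z)$ minimizing the largest Morley rank $\rho$ of a global $L_0$-type consistent with $\delta$. The types consistent with $\delta$ form a closed set, so only finitely many have rank $\rho$. Their canonical bases lie in $Z$, and by (a) they do not fork over $V(Z)$. One of them extends $\tp_0(u/V(Z))$, since otherwise a formula of that type would exclude them all and lower $\rho$. The same applies to every stronger formula of $\tp(u/Z)$, and we conclude by compactness.
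\end{proof}

\begin{lemma}\label{lem_unique}
Let $X_0,X_1,X_2\subseteq V$ be $\acl_0$-closed and independent over a common $\acl_0$-closed subset $Z$. Let $Y_0\supseteq X_0X_2$ and $Y_1\supseteq X_1X_2$ be subsets of $V$ with $Y_0\perp_{X_2}Y_1$. Then every $L_0$-type over $X_0X_1$ has a unique non-forking extension to $Y_0Y_1$.
\end{lemma}
\begin{proof}
Work in $T_0^{\eq}$. If $\acl_0=\dcl_0$, all types over real sets are stationary. Otherwise all $\acl_0$-closed sets are models. It suffices to show that any $u\in\acl^{\eq}(X_0X_1)$ of the form $h(y_0,y_1)$, with $h$ $\varnothing$-definable and $y_j\in Y_j$, lies in $\dcl^{\eq}(X_0X_1)$.

Non-forking extensions over models are finitely satisfiable. Since $Y_0$ is independent from $Y_1u$ over $\acl_0(X_0X_2)$, we may take $y_0\in\acl_0(X_0X_2)$. Since $Y_1\perp_{X_1X_2}X_0$, we may then take $y_1\in\acl_0(X_1X_2)$. Witness both algebraicities by formulas that are algebraic for all values of their parameters. As $X_2\perp_ZX_0X_1$, the parameters from $X_2$ can be replaced by parameters from $Z$. This gives $y_j\in X_j$.
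\end{proof}

\subsection{Configurations}

We will need to move a tuple separately in each $\MM_i$.

\begin{definition}
A \textbf{configuration} is a family $\cf X=(X_1,\dots,X_n)$, where $X_i$ is a tuple in $\MM_i$. Inclusion and $\perp$ are read coordinatewise. We put $\gen{\cf X}:=(\acl_i(X_i))_i$, and write $\cf X\equiv_{\cf F}\cf Y$ if $X_i$ and $Y_i$ have the same $L_i$-type over $F_i$ for every $i$. A \textbf{copy} of $\cf X$ is a configuration $\cf Y\equiv\cf X$.

A tuple $X$ of $\MM$ gives the configuration whose $i$-th coordinate is the part of $X$ in $\MM_i$. Such configurations are called \textbf{diagonal} and are written in light face. A configuration $\cf X$ is \textbf{coherent} over a diagonal $F$ if all the $V(X_i)$ have the same $L_0$-type over $V(F)$.
\end{definition}

\noindent Equality of types in $\MM$ is denoted by $\equiv^*$. A \textbf{basic formula} is a conjunction $\varphi=\bigwedge_i\varphi_i$ with $\varphi_i\in L_i$. The following is due to Kruckman, Tran and Walsberg \cite{KTW22}. We include the proof because our languages have private sorts.

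\begin{fact}\label{fact_fusion}
\begin{enumerate}[(i)]
\item Every formula is equivalent in $T^*$ to a finite disjunction of formulas $\exists w\,\varphi$, with $w$ in $V$ and $\varphi$ basic.
\item If $F=\gen F$ is diagonal and $\cf X$ is coherent over $F$, then there is a diagonal $X\equiv_F\cf X$.
\item If $A$ is closed and $A'\equiv A$ is diagonal, then $A'\equiv^*A$.
\end{enumerate}
\end{fact}
\begin{proof}
For (i), use model completeness, unnest terms, and quantify each variable of a private sort inside its own conjunct.

For (ii), take a small $M\prec\MM$ containing $F$. By Lemma~\ref{lem_ext} and stationarity, we may assume that $\cf X$ is coherent over $M$. Choose $N_i\succ M_i$ containing $X_i$, with all $V(N_i)$ of the same large cardinality. By strong minimality, the $V(N_i)$ are $L_0$-isomorphic over $V(M)$ by maps matching the $V(X_i)$. Gluing gives a model of $\bigcup_iT_i$ extending $M$, and it embeds into $\MM$ over $M$.

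For (iii), take $A\subseteq M\prec\MM$ and $\cf M$ with $A'\cf M\equiv AM$. Applying (ii) over $A'$ gives an embedding $M\to\MM$ that sends $A$ to $A'$. It is elementary.
\end{proof}

\subsection{More on (H4)}

\begin{lemma}\label{lem_def}
Let $\varphi(x;y)$ be a formula of $T^*$ with $x$ in $V$, let $x_1,x_2$ be subtuples of $x$, and let $k_1,k_2$ be integers. Let $Y$ be the set of $b$ such that $\varphi(x;b)$ has a realization $u$ in an elementary extension with $\rk(u_l/\MM)\geq k_l$ for $l=1,2$. Then $Y$ is $\varnothing$-definable. If $\varphi\in L_i$, then $Y$ is defined by an $L_i$-formula.
\end{lemma}
\begin{proof}
We show that $Y$ and its complement are open in the type space. If $b\notin Y$, then by compactness $\varphi(x;b)$ implies $\zeta_1(x_1,c)\vee\zeta_2(x_2,c)$, where $\zeta_l$ is an $L_0$-formula all of whose instances have rank $<k_l$. The existence of such a $c$ is a first-order condition on $b$.

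Let $b\in Y$. By Fact~\ref{fact_fusion}(i), we may assume that $\varphi$ is $\exists w\bigwedge_i\varphi_i(x,w;y)$. Take a realization $uv$ witnessing $b\in Y$, and put $\rho:=\rk(uv/\MM)$. Choose an $L_0$-formula $\chi(x,w;c)$ of rank $\rho$ and degree $1$ that holds of $uv$. We can arrange that, for all parameters, its fibers over $x_l$ have rank at most $\rho-k_l$. Let $\delta\in\tp_0(c)$ be given by (b). By (H4), the following is a first-order condition on $b'$, and $b$ satisfies it:
\begin{quote}
There is $c'\models\delta$ such that each $\varphi_i(x,w;b')\wedge\chi(x,w;c')$ has a realization of rank $\geq\rho$ over $\MM$.
\end{quote}
For such $b'$, each $\varphi_i(x,w;b')$ is consistent with the generic type of $\chi(x,w;c')$. By Fact~\ref{fact_fusion}(ii), so is their conjunction. The bound on the fibers now gives $b'\in Y$. If $\varphi\in L_i$, only $L_i$-formulas were used.
\end{proof}

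\subsection{Towers and split theories}

In this subsection we work in a single $\MM_i$ and write $\gen X$ for $\acl_i(X)$. Later the same terminology is applied coordinatewise to configurations.

\begin{definition}
A \textbf{tower} is a finite chain $E=(E_0\subseteq\dots\subseteq E_k)$ of algebraically closed sets. It is \textbf{free over} $F$ if $E_{j+1}\perp_{E_j}\gen{FE_j}$ for all $j<k$.
\end{definition}

\noindent Every tower is free over $E_0$. Freeness passes to subsets of $F$ and to consecutive parts of the tower.

\begin{lemma}\label{lem_tower}
If $E$ is free over $F$ and $F\subseteq F'$, then some conjugate of $E$ over $\gen{FE_0}$ is free over $F'$.
\end{lemma}
\begin{proof}
For $j=0,\dots,k-1$ in turn, use Lemma~\ref{lem_ext} to move the tower over $\gen{FE_j}$ so that $E_{j+1}\perp_{\gen{FE_j}}\gen{F'E_j}$. This does not move the lower levels. Conclude by transitivity.
\end{proof}

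\begin{definition}\label{def_split}
The theory $T_i$ is \textbf{split} if the following holds for every tower $E$ and every algebraically closed $D$ with $E_0\subseteq D\subseteq E_k$. There is an $E_0$-indiscernible sequence $(E^mD^m)_{m\in\mathbb Q}$ in $\tp(ED/E_0)$ such that each $E^m$ is free over $E^{<m}$ and, with $B:=\gen{E^{<0}}$,
\[
\gen{D^0D^1}\perp_{D^0D^1}\gen{BD^0}\gen{BD^1}.
\]
An incomplete theory is split if all its completions are.
\end{definition}

\noindent For vector spaces, the displayed condition says that a vector in $\gen{D^0D^1}$ of the form $v_0+v_1$ with $v_j\in\gen{BD^j}$ already lies in $V(D^0)+V(D^1)$. The difference of two points of an affine space is the typical violation.

\begin{lemma}\label{lem_coheir}
Suppose that $\tp(X/Y)$ is finitely satisfiable in $Z\subseteq Y$. If $Y_1,\dots,Y_m\subseteq\gen Y$ are algebraically closed and contain $Z$, then $\gen{XY_1}\cdots\gen{XY_m}\perp_{Y_1\cdots Y_m}\gen Y$.
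\end{lemma}
\begin{proof}
All extensions of $\tp(X/Y)$ to $\gen Y$ are conjugate over $Y$, so $\tp(X/\gen Y)$ is finitely satisfiable in $Z$. Witness algebraicity by formulas that are algebraic for all parameters, and replace $X$ by a tuple from $Z$. This shows that the $L_0$-type of the left-hand side over $V(\gen Y)$ is finitely satisfiable in $V(Y_1\cdots Y_m)$.
\end{proof}

\begin{lemma}\label{lem_split}
Each of the following implies that $T_i$ is split:
\begin{enumerate}[(i)]
\item Every algebraically closed subset of $\MM_i$ is a model.
\item $V(\gen{MM'})=\acl_0(V(M)V(M'))$ for all $M,M'\prec\MM_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take a Morley sequence, in reverse order, of a global coheir of $\tp(ED/E_0)$. Then $\tp(E^{<m}/E^{\geq m})$ is finitely satisfiable in $E_0$, and Lemma~\ref{lem_coheir} gives both requirements.

For (ii), we first extend the hypothesis to algebraically closed sets $X,Y$. By Lemma~\ref{lem_ext}, choose models $M\supseteq X$ and $M'\supseteq Y$ with $M\perp_X\gen{XY}$ and $M'\perp_Y\gen{MY}$. Any $u\in V(\gen{XY})$ is $\acl_0$-algebraic over $V(M)V(M')$, hence over $V(M)V(Y)$, hence over $V(X)V(Y)$. So the displayed condition in Definition~\ref{def_split} is automatic. Use Lemma~\ref{lem_tower} to build a long sequence of copies, each free over the earlier ones, and extract an indiscernible sequence by Erd\H{o}s--Rado.
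\end{proof}

\noindent Condition (ii) is a form of the relative disintegration of \cite{KTW22}.

\section{Certificates}

For Sections 3--5, fix $e\in\MM^{\eq}$ and a $\varnothing$-definable function $f$ with $e$ in its image. Put
\[
S:=\acl^{\eq}(e)\cap\MM,\qquad G:=\prod\nolimits_i\Aut(\MM_i/S\cap\MM_i).
\]
Our goal is $e\in\dcl^{\eq}(S)$. We name $S$ by constants, so all types, closures, ranks and independences are over $S$. The group $G$ acts on configurations, and its orbits are the $\equiv$-classes.

\subsection{The cost of a pair}

\begin{definition}
An \textbf{anchor} is a closed set containing a tuple $b$ with $f(b)=e$. Let $B\perp D$ be anchors, and choose $b\in B$ and $d\in D$ with $f(b)=f(d)=e$. A finite tuple $w$ from $V$ is a \textbf{certificate} for $(B,D)$ if $f(b')=f(d')$ for every diagonal $B'D'w'\equiv BDw$. Its \textbf{cost} is
\[
\rk(w/BD)-\rk(w/\overline{BD}).
\]
We let $c(B,D)$ be the least cost of a certificate.
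\end{definition}

\noindent By Fact~\ref{fact_fusion}(iii), this does not depend on the choice of $b$ and $d$. Clearly $c(B,D)=c(D,B)$. The term is borrowed from the certificate complexity of Boolean functions; see \cite{BW02}.

Independent pairs of anchors exist by Lemma~\ref{lem_ext}, applied over $\acl^{\eq}(e)$. Applying Fact~\ref{fact_fusion}(i) to $f(x)=f(y)$ shows that they have certificates of bounded length. So $c$ has a largest value $N$. We call $(B,D)$ a \textbf{maximal pair} if $B\perp D$ are anchors and $c(B,D)=N$.

\begin{lemma}\label{lem_cost}
Let $B\subseteq F$ and $D$ be anchors with $F\perp D$.
\begin{enumerate}[(i)]
\item $c(F,D)\leq c(B,D)$.
\item If $F\perp_B\overline{BD}$, then every certificate $w$ for $(F,D)$ satisfies
\[
c(B,D)\leq\rk(w/FD)-\rk(w/F\,\overline{BD}).
\]
In particular, $c(F,D)=c(B,D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take a cheapest certificate $w$ for $(B,D)$. Move it in $\MM$ over $\overline{BD}$ so that $w\perp_{\overline{BD}}\overline{FD}$. It is a certificate for $(F,D)$ of cost $\rk(w/FD)-\rk(w/\overline{BD})\leq c(B,D)$.

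For (ii), take $b\in B$ and $d\in D$ as in the definition. By compactness, some basic formula true of $FDw$ implies $f(b)=f(d)$. Let $m$ be a finite tuple from $V(F)$ that includes the entries of $V(F)$ occurring in this formula and satisfies $\rk(w/mBD)=\rk(w/FD)$. The other entries of $F\setminus B$ that occur lie in private sorts, and can be quantified existentially inside their own conjuncts. Hence $mw$ is a certificate for $(B,D)$. Since $m\perp_{BD}\overline{BD}$, its cost is $\rk(w/mBD)-\rk(w/m\overline{BD})$, which gives the inequality.
\end{proof}

\begin{lemma}\label{lem_partner}
For all anchors $B,D$ there is $D'\equiv^*_eD$ such that $(B,D')$ is a maximal pair.
\end{lemma}
\begin{proof}
Let $(B_0,D_0)$ be maximal. By Lemma~\ref{lem_ext}, choose $B'\equiv^*_{B_0}B$ with $\overline{B_0B'}\perp_{B_0}\overline{B_0D_0}$. Then $\overline{B_0B'}\perp D_0$, and Lemma~\ref{lem_cost} gives
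\[
c(B',D_0)\geq c(\overline{B_0B'},D_0)=N.
\]
Also $B'\equiv_e^*B$, because $e\in\dcl^{\eq}(B_0)$. By symmetry, we can next replace $D_0$ by a conjugate of $D$ over $e$. Finally move $B'$ back to $B$ over $e$.
\end{proof}

\subsection{Links}

Fix an enumerated anchor $A$. For a tuple $d$, write $\hat d:=\acl_0(V(d))$. We allow dummy variables in $f$. The next lemma says that finitely many kinds of certificates suffice for maximal pairs, and that they stay independent from both anchors.

\begin{lemma}\label{lem_links}
There are a finite subtuple $a$ of $A$ with $f(a)=e$, a basic formula $\psi(x)$ true of $a$, and a finite set $\Lambda$ of pairs $(\varphi,q)$ with the properties below. Here $\varphi(x,y,w)$ is basic, $w$ is in $V$, and $q$ is a complete $L_0$-type in the variables $V(xyw)$. We put
\[
P:=\{d:\ \psi(d),\ \tp_0(V(d))=\tp_0(V(a)),\ f(d)=e\}.
\]
\begin{enumerate}[(i)]
\item Each $\varphi$ implies $\psi(x)\wedge\psi(y)\wedge f(x)=f(y)$. Each $q$ says that $V(x)$ and $V(y)$ are independent realizations of $\tp_0(V(a))$.
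\item If $q(b,d,w)$ holds, then $\tp_0(w/V(bd))$ has a unique extension to $\hat b\cup\hat d$.
\item If $(F,D)$ is maximal, and $b\in F$ and $d\in D$ lie in $P$, then there are $(\varphi,q)\in\Lambda$ and $w$ with $\varphi(b,d,w)$, $q(b,d,w)$ and $w\perp_{bd}FD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a subtuple of $A$ that is mapped to $e$. Consider the pairs of independent diagonal copies $B,D$ of $A$ whose corresponding subtuples are also mapped to $e$. By stationarity they form a type-definable set, and by Fact~\ref{fact_fusion}(iii) they are pairs of anchors.

For such a pair, take a certificate $w$ of cost at most $N$, and put $r:=\rk(w/BD)$. Choose a basic formula $\varphi$, true of $BDw$, that implies $f(x)=f(y)$ and also implies an $L_0$-formula $\varphi_0$ all of whose $w$-fibers have rank at most $r$. By Lemma~\ref{lem_ext},
\begin{equation}\label{eq_dim}
\varphi(B,D,\cdot)\text{ has a realization of rank }\geq r-N\text{ over }\MM.
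\end{equation}
By Lemma~\ref{lem_def}, this is a first-order condition on $(B,D)$. Compactness therefore yields $a$, $\psi$ and finitely many triples $(\varphi,\varphi_0,r)$ such that any independent $b,d\in P$ satisfy \eqref{eq_dim} for one of the triples. We add $\psi(x)\wedge\psi(y)$ to each $\varphi$.

For independent $b,d\in P$, only finitely many $L_0$-types over $\hat b\cup\hat d$ have rank $r$ and contain $\varphi_0(b,d,w)$. Add finitely many elements of $\hat a$ to $a$, so that for each triple these types are distinguished over $V(bd)$. This leaves $\hat a$ unchanged. It works for all $b,d$ at once, since $\tp_0(V(bd))$ is fixed. Let $\Lambda$ consist of the pairs $(\varphi,q)$ such that $q$ is as in (i), contains $\varphi_0$, and gives $w$ rank $r$ over $V(xy)$. Then $\Lambda$ is finite, and (i) and (ii) hold.

For (iii), use \eqref{eq_dim} to choose a triple and $w$ with $\varphi(b,d,w)$ and $\rk(w/\overline{FD})\geq r-N$. This $w$ is a certificate for $(F,D)$, so
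\[
N\leq\rk(w/FD)-\rk(w/\overline{FD})\leq\rk(w/bd)-(r-N)\leq N.
\]
Hence $\rk(w/FD)=\rk(w/bd)=r$, as required.
\end{proof}

\noindent If $\cf D$ is a copy of $A$, its \textbf{head} is the subtuple corresponding to $a$. We denote it by the matching lower-case letter $\cf d$.

\begin{definition}
A configuration $\cf w$ \textbf{links} $\cf b$ to $\cf d$ if there is $(\varphi,q)\in\Lambda$ such that $\varphi_i(b_i,d_i,w_i)$ and $q(b_i,d_i,w_i)$ hold for every $i$. For $\cf b\subseteq\cf F$, we write $\cf b\to_{\cf F}\cf d$ if some such $\cf w$ satisfies $\cf d\cf w\perp_{\cf b}\cf F$.
\end{definition}

\noindent Both notions are $G$-invariant.

\begin{lemma}\label{lem_realize}
Let $b\in P$ lie in $\cf F=\gen{\cf F}$, and let $\cf w$ link $b$ to $\cf d$. Let $\cf X$ be either $\cf d$ or a copy of $A$ with head $\cf d$. If $\cf X\perp\cf F$ and $\cf w\perp_{b\cf d}\cf F\cf X$, then there is a diagonal $X\equiv_{\cf F}\cf X$ whose corresponding subtuple $d$ lies in $P$.

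In particular, $b\to_{\cf F}\cf d$ implies $\cf d\equiv_{\cf F}d$ for some $d\in P$.
\end{lemma}
\begin{proof}
Choose a closed $F$ containing all coordinates of $\cf F$. By Lemma~\ref{lem_ext}, we may move $\cf X\cf w$ over $\cf F$ so that both independences hold with $F$ in place of $\cf F$. By stationarity, $\cf X$ is coherent over $F$. By Lemma~\ref{lem_links}(ii) and Lemma~\ref{lem_unique} with $X_2=Z=V(S)$, so is $\cf X\cf w$. Realize it using Fact~\ref{fact_fusion}(ii). Then $d\in P$ by Lemma~\ref{lem_links}(i).
\end{proof}

\section{The Density Theorem}

\begin{definition}
A copy $\cf D$ of $A$ is \textbf{generic over} $\cf F$ if there is a maximal pair $(F,D)$ such that $\cf F\subseteq F$, $D\equiv_{\cf F}\cf D$, and the head of $D$ lies in $P$.
\end{definition}

\begin{remark}\label{rem_generic}
Let $\cf D$ be generic over $\cf F$, and let $b\in P$ lie in $\cf F$. Then $\cf D\perp\cf F$. By Lemma~\ref{lem_links}(iii), some $\cf w$ links $b$ to $\cf d$ with $\cf w\perp_{b\cf d}\cf F\cf D$. In particular, $b\to_{\cf F}\cf d$.
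\end{remark}

\noindent Genericity refers to $e$. The goal of this section is a sufficient condition for it that is $G$-invariant, and so does not refer to $e$.

\subsection{Steps}

A \textbf{vertex} is a copy of an element of $P$. We write $\cf b\sim\cf b'$ if $\cf b\cf b'\equiv bb'$ for some $b,b'\in P$. This is a $G$-invariant, symmetric and reflexive relation on vertices, which we view as a graph. By Lemma~\ref{lem_partner}, fix $A^+\equiv^*_eA$ with $(A,A^+)$ maximal, and put $H^+:=\overline{AA^+}$.

\begin{definition}
A \textbf{step} from a vertex $\cf v$ to $\cf D$ is a tower $\cf E_0\subseteq\cf E_1\subseteq\cf E_2$ with $\cf v\subseteq\cf E_0$, for which there are $\cf B,\cf w\subseteq\cf E_1$ and $\cf H\subseteq\cf E_2$ such that:
\begin{enumerate}[(i)]
\item $\cf B\cf D\cf H\equiv AA^+H^+$ and $\cf H\perp_{\cf B}\cf E_1$;
\item $\cf w$ links $\cf v$ to the head $\cf b$ of $\cf B$, with $\cf B\perp\cf E_0$ and $\cf w\perp_{\cf v\cf b}\cf E_0\cf B$.
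\end{enumerate}
A \textbf{walk} of length $k$ is a tower $\cf E_0\subseteq\dots\subseteq\cf E_{2k}$ made of $k$ consecutive steps, each starting from the head of the endpoint of the preceding one.
\end{definition}

\begin{lemma}\label{lem_step}
\begin{enumerate}[(i)]
\item If $\cf v$ is a vertex in $\cf E_0=\gen{\cf E_0}$, then there is a step from $\cf v$ with bottom level $\cf E_0$. Hence there are walks of every length from $\cf v$.
\item If $v\in P$, and a step from $v$ to $\cf D$ is free over $\cf F$, then $\cf D$ is generic over $\cf F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume $\cf v=v\in P$. Choose $B\equiv^*_eA$ with $(\overline v,B)$ maximal. Lemma~\ref{lem_links}(iii) gives a link $w$ from $v$ to $b$ with $w\perp_{vb}\overline vB$. Take $\cf B\cf w\equiv_{\gen v}Bw$ independent from $\cf E_0$ over $\gen v$, and put $\cf E_1:=\gen{\cf E_0\cf B\cf w}$. Then choose $\cf D\cf H$ as in the definition, using Lemma~\ref{lem_ext} over $\cf B$, and put $\cf E_2:=\gen{\cf E_1\cf H}$.

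For (ii), choose a closed $F\supseteq\cf F\cf E_0$. It is an anchor. By Lemma~\ref{lem_tower}, we may assume that the step is free over $F$. Then $\cf B\perp F$ and $\cf w\perp_{v\cf b}F\cf B$. By Lemma~\ref{lem_realize}, after applying an element of $G$ that fixes $F$, we have $\cf B=B$ for an anchor $B$ with head in $P$.

Put $F_1:=\overline{FB}$. Freeness gives $\cf H\perp_B\gen{FB}$, and after moving $\cf H$ over $\gen{FB}$ we have $\cf H\perp_BF_1$. By stationarity, $\cf H$ is coherent over $F_1$, so we may assume that $\cf D\cf H=DH$ is diagonal. Fact~\ref{fact_fusion}(iii) gives $BDH\equiv^*AA^+H^+$. An automorphism witnessing this fixes $e=f(a)=f(b)$. Thus $d\in P$, the pair $(B,D)$ is maximal, and $H=\overline{BD}$. By Lemma~\ref{lem_cost}, $c(F,D)\geq c(F_1,D)=N$.
\end{proof}

\noindent A path in our graph need not be realized by a single diagonal tuple. The next lemma lets us treat its edges one at a time.

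\begin{lemma}\label{lem_transport}
Let $\cf b\sim\cf b'$ lie in $\cf F=\gen{\cf F}$, and let a step from $\cf v$ to $\cf D$ be free over $\cf F$. If $\cf v=\cf b'$ or $\cf b'\to_{\cf F}\cf v$, then $\cf b\to_{\cf F}\cf d$.
\end{lemma}
\begin{proof}
The statement is $G$-invariant, so we may assume $\cf b,\cf b'\in P$. By Lemma~\ref{lem_realize}, a further element of $G$ fixing $\cf F$ moves $\cf v$ into $P$. Now apply Lemma~\ref{lem_step}(ii) and Remark~\ref{rem_generic}.
\end{proof}

\subsection{Connected components}

\begin{lemma}\label{lem_diam}
For vertices $\cf b,\cf b'$, the following are equivalent:
\begin{enumerate}[(i)]
\item They lie in the same connected component.
\item For every $\cf F$ containing both, there is $\cf d$ with $\cf b\to_{\cf F}\cf d$ and $\cf b'\to_{\cf F}\cf d$.
\item They have a common neighbor.
\end{enumerate}
Moreover, on vertices this relation is defined by a formula over $S$ in the disjoint union $\MM_1\sqcup\dots\sqcup\MM_n$.
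\end{lemma}
\begin{proof}
Suppose that $\cf b=\cf b^0\sim\dots\sim\cf b^k=\cf b'$ with $k\geq1$. Enlarge $\cf F$ so that it contains the path and $\cf F=\gen{\cf F}$. Take a walk of length $k$ from $\cf b'$ that is free over $\cf F$, and let $\cf d^1,\dots,\cf d^k$ be the heads of its successive endpoints. By Lemma~\ref{lem_transport} and induction, $\cf b^{k-j}\to_{\cf F}\cf d^j$. The same argument for the constant path at $\cf b'$ gives $\cf b'\to_{\cf F}\cf d^k$. This proves (i)$\Rightarrow$(ii). By Lemma~\ref{lem_realize}, $\cf b\to_{\gen{\cf b}}\cf d$ implies $\cf b\sim\cf d$, which proves (ii)$\Rightarrow$(iii). Finally, (iii)$\Rightarrow$(i) is clear.

It remains to express (ii). For $(\varphi,q)\in\Lambda$, let $\rho$ be the rank of $yw$ over $x$ according to $q$. Choose $\chi\in q$ such that $q$ is the only type over $V(x)$ of rank $\geq\rho$ containing $\chi$. Since $\Lambda$ is finite, (ii) holds if and only if a single choice of $(\varphi,q),(\varphi',q')\in\Lambda$ works for all $\cf F$. For a fixed choice this says that, for each $i$, the formula
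\[
(\varphi_i\wedge\chi)(b_i,y,w)\ \wedge\ (\varphi_i'\wedge\chi')(b_i',y,w')
\]
has a realization with $\rk(yw/\MM)\geq\rho$ and $\rk(yw'/\MM)\geq\rho'$. Quantify out the variables of $y$ that are not in $V$, and apply Lemma~\ref{lem_def} in $T_i$.
\end{proof}

\begin{lemma}\label{lem_connected}
Every copy of $a$ has a common neighbor with $a$.
\end{lemma}
\begin{proof}
By compactness, the formula from Lemma~\ref{lem_diam} defines an equivalence relation on some $S$-definable set in $\bigsqcup_i\MM_i$ that contains all copies of $a$. Let $X$ be the class of $a$. Like every definable set in a disjoint union, $X$ is a finite union of products $X_1\times\dots\times X_n$ with $X_i$ definable in $\MM_i$. So, for each $i$, the fibers of $X$ obtained by fixing all coordinates except the $i$-th form a finite family $\mathcal X_i$.

If $\sigma\in\Aut(\MM/Se)$, then $\sigma a\in P$, so $\sigma a\sim a$ and $\sigma X=X$. Thus $\sigma$ permutes $\mathcal X_i$. The members of $\mathcal X_i$ have codes in $\MM_i$. These codes are therefore algebraic over $Se$, and so they lie in $S$. Hence each factor of $G$ preserves $X$, and $X$ contains all copies of $a$. Conclude by Lemma~\ref{lem_diam}.
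\end{proof}

\begin{theorem}[Density Theorem]\label{thm_density}
Suppose that a walk of length $3$ from a copy of $a$ is free over $\cf F$. Then its endpoint $\cf D$ is generic over $\cf F$. Moreover, for every conjugate $e'$ of $e$ over $S$ there is a diagonal $D\equiv_{\cf F}\cf D$ with $f(d)=e'$.
\end{theorem}
\begin{proof}
Let $\cf v$ be the starting vertex, and let $\cf d^1,\cf d^2$ be the heads after one and two steps. By Lemma~\ref{lem_connected}, there is $\cf b$ with $a\sim\cf b\sim\cf v$. By Lemma~\ref{lem_tower}, we may enlarge $\cf F$ so that $\cf F=\gen{\cf F}$ contains $a,\cf b,\cf v$. Lemma~\ref{lem_transport} gives $\cf b\to_{\cf F}\cf d^1$, and then $a\to_{\cf F}\cf d^2$. By Lemma~\ref{lem_realize}, an element of $G$ fixing $\cf F$ moves $\cf d^2$ into $P$. Lemma~\ref{lem_step}(ii) now applies to the third step.

For the last assertion, take $\sigma\in\Aut(\MM/S)$ with $\sigma e=e'$. The hypothesis is $G$-invariant, so it also holds for the image of the whole situation under $\sigma^{-1}$. Apply the first assertion there, and then apply $\sigma$.
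\end{proof}

\section{Elimination of Imaginaries}

\subsection{The Disintegrated Case}

\begin{lemma}\label{lem_zero}
If $T_0$ is disintegrated, then $N=0$.
\end{lemma}
\begin{proof}
Let $(B,D)$ be maximal and $H:=\overline{BD}$. Choose $D'H'\equiv^*_BDH$ with $H'\perp_BH$. By Lemma~\ref{lem_cost}, $(H',D)$ and $(H,D')$ are maximal. Take a cheapest certificate $w$ for $(D,D')$ with $w\perp_{\overline{DD'}}\overline{HH'}$. Its cost for $(D,D')$ is at most $N$, and its costs for $(H',D)$ and $(H,D')$ are at least $N$. The subtracted term is the same in all three costs, so $w\perp_{DD'}H'$ and $w\perp_{DD'}H$. Disintegration gives $w\perp_{DD'}HH'$. By Lemma~\ref{lem_cost}(ii),
\[
N=c(B,D)\leq\rk(w/H'D)-\rk(w/H'H)=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm_dis}
If $T_0$ is disintegrated, then $e\in\dcl^{\eq}(S)$.
\end{theorem}
\begin{proof}
Let $e'$ be a conjugate of $e$ over $S$. Apply Theorem~\ref{thm_density} to a walk that is free over $A$. This gives diagonal copies $D\equiv_AD'$ of $A$, independent from $A$, with $f(d)=e$ and $f(d')=e'$. By Lemma~\ref{lem_zero}, $(A,D)$ has a certificate $w$ with $w\perp_{AD}\overline{AD}$.

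Choose $\cf w$ with $AD'\cf w\equiv ADw$. Then $\cf w\perp_{AD'}\gen{AD'}$, and by Lemma~\ref{lem_ext} we may assume $\cf w\perp_{AD'}\overline{AD'}$. The set $V(A)\cup V(D')$ is $\acl_0$-closed, so by stationarity $\cf w$ is coherent over $\overline{AD'}$. Hence there is a diagonal $w'$ with $AD'w'\equiv ADw$. Since $w$ is a certificate, $e'=f(d')=f(a)=e$.
\end{proof}

\subsection{The Split Case}

\begin{theorem}\label{thm_split}
If every $T_i$ is split, then $e\in\dcl^{\eq}(S)$.
\end{theorem}
\begin{proof}
Let $e'$ be a conjugate of $e$ over $S$. Take a walk of length $3$ from $a$, and add $S$ as a new bottom level. Apply Definition~\ref{def_split} in each coordinate to this tower and its endpoint. We obtain copies $\cf E^m$ with endpoints $\cf D^m$, for $m\in\mathbb Q$, such that $\cf B:=\gen{\cf E^{<0}}$ satisfies
\begin{equation}\label{eq_split}
\gen{\cf D^0\cf D^1}\perp_{\cf D^0\cf D^1}\gen{\cf B\cf D^0}\gen{\cf B\cf D^1}.
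\end{equation}
By indiscernibility, the type of $\cf D^0$ over $\cf E^{<0}\cf D^1$ is finitely satisfiable in $\cf E^{<0}$ in each coordinate. So Lemma~\ref{lem_coheir} gives
\begin{equation}\label{eq_sides}
\gen{\cf B\cf D^0}\perp_{\cf B}\gen{\cf B\cf D^1}.
\end{equation}
Let $\cf b\subseteq\cf B$ be the head of $\cf D^{-1}$. Move $\cf b$ to $a$ by an element of $G$, and apply Theorem~\ref{thm_density} and Remark~\ref{rem_generic} over $\cf B$. For $j=0,1$ we obtain $\cf w^j$ linking $\cf b$ to $\cf d^j$ with
\begin{equation}\label{eq_links}
\cf D^j\perp\cf B,\qquad\cf w^j\perp_{\cf b\cf d^j}\cf B\cf D^j.
\end{equation}

All these properties are $G$-invariant. We now move everything by $G$ so that $\cf D^0=D^0:=A$. By the second part of Theorem~\ref{thm_density}, a further element of $G$ fixing $A$ makes $\cf D^1=D^1$ diagonal with $f(d^1)=e'$. Put $H:=\overline{D^0D^1}$. We will realize $\cf b\cf w^0\cf w^1$ diagonally over $H$.

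By Lemma~\ref{lem_ext}, we can move first $\cf w^0$ over $\gen{\cf BD^0}$ and then $\cf w^1$ over $\gen{\cf BD^1}$ so that
\[
\cf w^0\perp_{\gen{\cf BD^0}}\gen{\cf BD^0D^1},\qquad
\cf w^1\perp_{\gen{\cf BD^1}}\gen{\cf BD^0D^1}\cf w^0.
\]
This preserves the links and \eqref{eq_links}. From \eqref{eq_sides} and \eqref{eq_split} we get
\[
D^0\cf w^0\perp_{\cf B}D^1\cf w^1,\qquad\cf B\cf w^0\cf w^1\perp_{D^0D^1}\gen{D^0D^1}.
\]
After moving $\cf B\cf w^0\cf w^1$ over $\gen{D^0D^1}$, the second independence holds with $H$ on the right. Together with \eqref{eq_links}, transitivity now gives
\[
\cf b\perp H,\qquad\cf w^0\perp_{\cf bd^0}H,\qquad\cf w^1\perp_{\cf bd^1}H\cf w^0.
\]

These three conditions determine the $L_0$-type of $V(b_i)w_i^0w_i^1$ over $V(H)$ independently of $i$. The type of $V(b_i)$ is determined by stationarity. The type of $w_i^0$ over $\hat b_iV(H)$ is then determined by Lemma~\ref{lem_links}(ii) and Lemma~\ref{lem_unique}, as in Lemma~\ref{lem_realize}. For $w_i^1$, use the same two lemmas with
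\[
X_0=\hat b_i,\quad X_1=\hat d^1,\quad X_2=\hat d^0,\quad Y_0=\hat b_i\hat d^0w_i^0,\quad Y_1=V(H).
\]
So $\cf b\cf w^0\cf w^1$ is coherent over $H$, and has a diagonal realization $bw^0w^1$ over $H$. By Lemma~\ref{lem_links}(i), $e=f(d^0)=f(b)=f(d^1)=e'$.
\end{proof}

\noindent Since $S\subseteq\acl^{\eq}(e)$ lies in the sorts of the $T_i^{\eq}$, this completes the proof of Theorem~\ref{thmB}.

\section{Applications}

\subsection{Generic Vector Space Endomorphisms}

Let $T_0$ be the theory of infinite $K$-vector spaces. Let $T$ be a model-complete theory that $\varnothing$-defines such a space $V$, which we treat as a sort, and assume that $T$ satisfies (H4). Formally, a set of constraints $C$ is a kernel configuration in the sense of \cite{Chi25}. It is \textbf{trivial} if it forces $\theta$ to be a scalar. We write $T^C_\theta$ for $T$ with an endomorphism satisfying $C$. We need only the following results of Chini, all stated in Section~2 of \cite{Chi26c}.

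\begin{fact}\label{fact_chini}
\begin{enumerate}[(i)]
\item $T_\theta^C$ has a model companion $T\theta^C$, and $(V,\theta)\models T_0\theta^C$ in each of its models \textup{(\cite[Theorem 3.39 and Remark 3.4]{Chi25})}.
\item There is a $K$-algebra $R_C$ of definable endomorphisms such that $T_0\theta^C$ is a complete theory of $R_C$-modules with quantifier elimination, in which algebraic closure is $R_C$-linear span \textup{(\cite[Section 4]{Chi25b})}.
\item If $C$ is non-trivial, then in a model of $T\theta^C$ the graph of $\theta$ is not covered by finitely many affine lines $\lambda x+\mu y=v$, with $(\lambda,\mu)\in K^2\setminus\{0\}$ \textup{(\cite[Lemma 2.32]{Chi26c}, applied to $1,\theta\in R_C$)}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem_module}
The theory $T_0\theta^C$ satisfies \textup{(H4)}, is split, and weakly eliminates imaginaries.
\end{lemma}
\begin{proof}
For (H4) it suffices to consider a formula $\rho(x)=t(y)\wedge\bigwedge_k\rho_k(x)\neq t_k(y)$, where $\rho$ is a tuple of $R_C$-linear forms and each $\rho_k$ is such a form. Let $W:=\ker\rho$. Let $\varphi'$ be obtained by discarding the inequations for which $W\cap\ker\rho_k$ has infinite index in $W$. By B.~H.~Neumann's lemma, a group is not a finite union of cosets of subgroups of infinite index. Hence the solution set of the original formula fails to be covered by finitely many affine $K$-hyperplanes exactly when $\varphi'$ has a solution and every linear $K$-hyperplane meets $W$ in a subgroup of infinite index. The latter condition does not depend on $y$. This proves (H4).

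The algebraic closure of two models $M,M'$ is $M+M'$, so the theory is split by Lemma~\ref{lem_split}(ii).

Finally, let $e=f(a)$ be an imaginary. Modules are stable, so $\tp(a/\acl^{\eq}(e))$ has a global extension $p$ that is invariant over $\acl^{\eq}(e)$. By quantifier elimination, $p$ is determined by the equations $\sum_kr_kx_k=m$ that it contains. Their right-hand sides lie in $\acl^{\eq}(e)$. An automorphism fixing all of them fixes $p$, and hence $e$.
\end{proof}

\begin{theorem}\label{thm_endo}
If $T$ is split, then $T\theta^C$ has no new imaginaries.
\end{theorem}
\begin{proof}
By Fact~\ref{fact_chini}(i), $T_\theta^C\subseteq T\cup T_0\theta^C\subseteq T\theta^C$. So $T\theta^C$ is the model companion of $T\cup T_0\theta^C$. Apply Theorem~\ref{thm_split} and Lemma~\ref{lem_module} to each completion.
\end{proof}

\begin{corollary}\label{cor_omin}
If $T$ is an o-minimal expansion of the theory of ordered groups with a $\varnothing$-definable positive element, then every completion of $T\theta^C$ eliminates imaginaries.
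\end{corollary}
\begin{proof}
Such a theory has definable choice and eliminates imaginaries \cite[Chapter 6]{Dri98}. So algebraically closed sets in $T^{\eq}$ are models, and $T$ is split by Lemma~\ref{lem_split}(i). By Theorem~\ref{thm_endo}, each completion of $T\theta^C$ weakly eliminates imaginaries in the home sort. Finite sets of tuples are coded using the lexicographic order.
\end{proof}

\noindent The theory $\RCF$ satisfies (H4) for its multiplicative vector space by \cite{Blo23}, so the corollary covers $\RCF\theta^C$ for every $C$.

\subsection{Other Generic Expansions}

\begin{corollary}\label{cor_winkler}
Let $T_1,\dots,T_n$ be model-complete one-sorted theories of infinite structures, in disjoint languages, that eliminate $\exists^\infty$. Then every completion of the model companion of their union weakly eliminates imaginaries in the sorts of the $T_i^{\eq}$. The generic expansion of $T_1$ by any set $L'$ of new symbols has no new imaginaries.
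\end{corollary}
\begin{proof}
The model companion exists by \cite{Win75}. Over the theory of infinite sets, (H4) is equivalent to elimination of $\exists^\infty$ \cite[Section 1]{dEl21b}. So Theorem~\ref{thm_dis} applies. The generic expansion by $L'$ is the fusion of $T_1$ with the model companion of the empty $L'$-theory. The latter eliminates $\exists^\infty$ \cite{Win75} and weakly eliminates imaginaries \cite[Proposition 3.22]{KR18}.
\end{proof}

\begin{example}
\begin{enumerate}[(i)]
\item The proof of Lemma~\ref{lem_module} also applies to the two-sorted theory of a linear surjection $V\to V/W$ with infinite kernel and image. So if $T$ is split and satisfies (H4), its expansion by a generic subspace $W$ \cite{dEl21b,Blo23} weakly eliminates imaginaries in the sorts of $T^{\eq}$ together with $V/W$. For algebraically closed fields of positive characteristic this is due to d'Elb\'ee \cite{dEl21a}.
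\item Algebraically closed valued fields are algebraically bounded \cite{Dri89}. Over the field structure they therefore satisfy (H4) and Lemma~\ref{lem_split}(ii). Theorem~\ref{thmB} thus recovers the algebraically closed case of Gonz\'alez Leandro's weak elimination of imaginaries for fields with finitely many independent valuations \cite{Gon26}.
\end{enumerate}
\end{example}

\subsection{Failure Without Splitting}

In both examples below, $e$ is not even algebraic over $\acl^{\eq}(e)\cap\MM$.

\begin{example}\label{ex_affine}
Let $T$ be the theory of an infinite $K$-vector space $V$ with two affine spaces $Q_1,Q_2$ over it. After naming a point in each, $T$ is interdefinable with the pure vector space. So it is stable and satisfies (H4). Let $C$ be non-trivial, and let $\Gamma\leq V^2$ be the graph of $\theta$ in a model of $T\theta^C$. The group $V^2$ acts by automorphisms, fixing $V$ and translating $Q_1$ and $Q_2$. Any $e\in(Q_1\times Q_2)/\Gamma$ has stabilizer $\Gamma$, and so has an infinite orbit.

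Let $u$ be an imaginary of $T$ that is algebraic over $e$. Its stabilizer $W\leq V^2$ is definable in the pure vector space, and finitely many cosets of $W$ cover $\Gamma$. Every proper definable subgroup of $V^2$ is covered by finitely many affine lines. So $W=V^2$ by Fact~\ref{fact_chini}(iii). Hence $e$ is not algebraic over the set of all such $u$.
\end{example}

\begin{example}\label{ex_group}
Suppose that $T_0$ $\varnothing$-defines an infinite group $W$. For $i=1,2$, let $T_i$ add a sort $Q_i$ with a free transitive $W$-action. Naming a point in each $Q_i$ shows that the $T_i$ satisfy (H4) and that $T_1\cup T_2$ is model complete. The automorphisms over $V$ form a group $W_1\times W_2$, with $W_i$ acting regularly on $Q_i$.

Let $e$ be an orbit of the diagonal action of $W$ on $Q_1\times Q_2$. Its stabilizer in $W_1\times W_2$ has infinite index and projects onto each factor. So every element of $\MM_1$ or $\MM_2$ that is algebraic over $e$ has a finite orbit under $W_1\times W_2$, whereas the orbit of $e$ is infinite.
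\end{example}

\end{document}
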